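\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\mD{{\mathcal D}}
\def\mE{{\mathcal E}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\bu{{\mathbf u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Derivative NLS on bounded domains]{Derivative nonlinear Schr\"odinger equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
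We consider Schr\"odinger equations with general derivative nonlinearities on bounded domains, with Dirichlet boundary conditions. On an interval we prove that every nondegenerate equation, even a fully nonlinear one, is locally wellposed for large data. This is false both on the line and on the circle. In higher dimensions we give an algebraic condition on $F$ under which $iu_t+\Delta u=F(u,\nabla u)$ is locally wellposed in every smooth bounded domain. The condition is also necessary in the ball, in every smooth convex planar domain, and in almost every rotation of any smooth convex domain. When it fails, generic data in an open set have no solution. Wellposedness is obtained from a gauge transformation and a fixed point argument for the time derivative of the solution. Nonexistence comes from the amplification of waves along a periodic billiard orbit.
\end{abstract}

\maketitle

\section{Introduction}

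The goal of this paper is to determine for which nonlinearities the initial-boundary value problem
\be\label{nls}\left\{\begin{array}{l}
iu_t+\Delta u=F(u,\nabla u),\quad x\in\Omega,\ t>0,\\
u(0,x)=g(x),\qquad u|_{\partial\Omega}=0
\end{array}\right.
\ee
is locally wellposed. Here $\Omega\subset\R^d$ is a smooth bounded domain, $F:\C\times\C^d\to\C$ is smooth in the real sense, and $F(0,0)=0$. Writing $F=F(u,p)$, we set
$$
b_j=\frac{\partial F}{\partial p_j},\qquad c_j=\frac{\partial F}{\partial\overline{p_j}},\qquad j=1,\dots,d.
$$
Equations of this form include the derivative NLS equation of plasma physics and the Schr\"odinger map equation in stereographic coordinates.

The difficulty is already present in the linear equation $iw_t+\Delta w=b\cdot\nabla w$. A high frequency wave packet which travels along a ray is amplified by the factor $\exp(\frac12\int\re b\cdot dx)$, and wellposedness in $L^2(\R^d)$ requires these integrals to be bounded. This is the Takeuchi--Mizohata condition \cite{tak,miz}. On $\R^d$ one can satisfy it by assuming that the data decay or that the nonlinearity vanishes to high enough order. See \cite{kpv,ho} for semilinear equations and \cite{pop,lp,kpv2,mmt} for quasilinear and fully nonlinear ones. Some such assumption is needed, since Christ \cite{christ} showed that $iu_t+u_{xx}=uu_x$ is illposed in every $H^s$, both on the line and on the circle.

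In one dimension and without a boundary the semilinear problem is now understood. Building on work of Chihara \cite{chi}, Kondo and Okamoto \cite{ko1} proved that on the circle a polynomial nonlinearity gives a wellposed problem if and only if $\re b(g,g')$ has mean zero for every $g$. They report that a similar result was found independently by Tsugawa. In \cite{ko2} they obtained the corresponding criterion on the line. For quasilinear and fully nonlinear equations on the circle, Feola and Iandoli \cite{fi} proved large data local existence and uniqueness under a Hamiltonian or a parity assumption.

The results that we know of in the presence of a boundary concern special nonlinearities. For instance, the Dirichlet problem on an interval has been studied for the derivative NLS equation and its generalizations, for which $\re b=0$, see \cite{hoz} and the references therein. We are not aware of a general existence theorem, or of a necessary condition, for \eqref{nls}. In a bounded domain every ray is trapped, so the decay assumptions used on $\R^d$ have no analogue. The periodic theory does not apply either, since odd reflection does not preserve a general equation.

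It will be convenient to regard \eqref{nls} as a special case of
\be\label{gen}\left\{\begin{array}{l}
u_t=N(t,x,u,\nabla u,\Delta u),\quad x\in\Omega,\ t>0,\\
u(0,x)=g(x),\qquad u|_{\partial\Omega}=0,
\end{array}\right.
\ee
where $N=N(t,x,u,p,\lambda)$ is smooth on $\R\times\overline\Omega\times\C\times\C^d\times\C$. We say that the equation is \emph{nondegenerate} if, at every point,
\be\label{nondeg}
\re\frac{\partial N}{\partial\lambda}=0,\qquad \Big|\frac{\partial N}{\partial\lambda}\Big|>\Big|\frac{\partial N}{\partial\overline\lambda}\Big|.
\ee
This condition says only that the principal part is of Schr\"odinger type, compare \cite{fi}. It holds for \eqref{nls}, where $N=i\lambda-iF$.

Throughout the paper $s=2k$ is an even integer with $s>\frac d2+6$. By a solution on $[0,T]$ we mean a function $u\in L^\infty([0,T];H^s(\Omega))$ which satisfies the equation in the sense of distributions and takes the given initial and boundary values. The data must satisfy the usual compatibility conditions, which we recall in Section~\ref{sec:defin}. For \eqref{nls} they hold for all $g\in H^s_0(\Omega)$, the closure of $C_c^\infty(\Omega)$ in $H^s(\Omega)$.

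\begin{definition}\label{def:lwp}
The problem \eqref{gen} is locally wellposed in $H^s(\Omega)$ if\\
i) each compatible $g\in H^s(\Omega)$ gives rise to a solution
$$
u\in\bigcap_{j=0}^kC^j([0,T];H^{s-2j}(\Omega)),
$$
where $T>0$ depends only on an upper bound for $\|g\|_{H^s}$,\\
ii) there is no other solution on any interval $[0,T']$ with $T'\leq T$,\\
iii) on bounded sets of compatible data, the map $g\mapsto u$ is continuous from $H^s(\Omega)$ to the space in i).
\end{definition}

Our first theorem states that on an interval there is no obstruction at all.

\begin{theorem}\label{thm:interval}
Let $d=1$ and let $\Omega$ be a bounded interval. Then every nondegenerate equation \eqref{gen} is locally wellposed in $H^s(\Omega)$. In particular, \eqref{nls} is locally wellposed for every $F$.
\end{theorem}

Thus Christ's equation is wellposed on an interval. The reason is that a reflected ray retraces its path, and what a wave gains in one direction it loses in the other. Since $N$ may depend on $t$ and $x$, the theorem also covers smooth nonzero Dirichlet data, after subtracting an extension of them.

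For $d\geq2$ a ray can circulate, and the nonlinearity matters. We consider the following condition: there exist $\beta\in\R^d$ and a smooth function $\Phi:\C\to\R$ such that
\be\label{cond}
\re b_j(u,p)=\beta_j+D\Phi(u)\,p_j\qquad\text{for all }u\in\C,\ p\in\C^d,\ j=1,\dots,d.
\ee
Here $D\Phi(u):\C\to\R$ is the real differential. In other words, for every function $u$ the vector field $\re b(u,\nabla u)$ is the gradient of $\beta\cdot x+\Phi(u)$. For $d=1$ and $\beta=0$ this is Chihara's condition on the circle \cite{chi}.

\begin{theorem}\label{thm:local}
Let $d\geq2$, and suppose that $F$ satisfies \eqref{cond}. Then \eqref{nls} is locally wellposed in $H^s(\Omega)$ for every smooth bounded domain $\Omega$.
\end{theorem}

We next prove a converse. We say that \emph{generic nonexistence} holds in $\Omega$ if there is a nonempty open set $\mathcal O\subset H^s_0(\Omega)$ such that, for all $g\in\mathcal O$ outside a meager set, \eqref{nls} has no solution on any interval $[0,T]$.

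\begin{theorem}\label{thm:ill}
Let $d\geq2$, and suppose that $F$ does not satisfy \eqref{cond}. Let $\Omega$ be a smooth bounded convex domain. Then generic nonexistence holds in $\Omega$ in each of the following cases:\\
i) $d=2$,\\
ii) $\Omega$ is a ball,\\
iii) $F(u,Qp)=F(u,p)$ for all $Q\in SO(d)$.\\
In general, it holds in $Q\Omega$ for all $Q\in SO(d)$ outside a closed set of measure zero. If $F$ is real analytic, then $\mathcal O$ can be taken to be dense.
\end{theorem}

Together with the Baire category theorem, these results give a characterization.

\begin{cor}
For $d\geq2$ the following are equivalent:\\
i) $F$ satisfies \eqref{cond},\\
ii) \eqref{nls} is locally wellposed in every smooth bounded domain,\\
iii) in the unit ball, \eqref{nls} has a solution for a positive time for every $g\in H^s_0$.
\end{cor}

For example, \eqref{cond} holds for the nonlinearities
$$
\partial_1u,\qquad i|u|^2\partial_1u,\qquad|\nabla u|^2,\qquad\frac{2\overline u}{1+|u|^2}\nabla u\cdot\nabla u,
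$$
and it fails for $u\partial_1u$, $|u|^2\partial_1u$, and $i\overline u\,\nabla u\cdot\nabla u$.

\begin{rmk}
We have not tried to lower $s$. We also do not know whether \eqref{cond} is necessary in each individual domain. Our argument applies to any domain, convex or not, which carries a triangular billiard orbit in a suitable position, but we cannot produce such an orbit in general.
\end{rmk}

To prove wellposedness we use a gauge transformation of the kind that appears in \cite{ho,chi}. It is a multiplication operator, so it preserves the Dirichlet condition, and on an interval it does not have to be periodic. As in the theory of hyperbolic mixed problems, see e.g.\ \cite{dh}, we differentiate only in time and recover space derivatives by ellipticity. We run the fixed point argument for $u_t$ instead of $u$, which lets us treat fully nonlinear equations without a loss of derivatives.

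For nonexistence we follow the scheme that Kondo and Okamoto \cite{ko2} used on the line, see also \cite{miz,jo}. One tests a derivative of the solution against a wave packet, removes the conjugate term by nonresonance, and applies the Baire category theorem. On the line the amplification takes place along a long segment. Here it is produced by many turns around a periodic billiard orbit. An algebraic argument then shows that triangular orbits suffice to detect the failure of \eqref{cond}.

The paper is organized as follows. Section~\ref{sec:defin} contains the compatibility conditions, the equation for $u_t$, and the gauge. In Section~\ref{sec:apriori} we solve the linearized problem and obtain a priori estimates for it. Theorem~\ref{thm:interval} and Theorem~\ref{thm:local} are proved together in Section~\ref{sec:local}, and Theorem~\ref{thm:ill} is proved in Section~\ref{sec:ill}. Two elementary lemmas are collected in the Appendix.

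\subsection{Notation}
We identify $\C$ with $\R^2$, write $\la\cdot,\cdot\ra$ for the Euclidean inner product on $\R^2$, and denote by $J$ the matrix of multiplication by $i$. The dot product on $\C^d$ is bilinear. We set $\mD=H^2(\Omega)\cap H^1_0(\Omega)$. For an integer $q\geq0$ and a space time function $f$ we define
$$
\|f(t)\|_q=\sum_{2j\leq q}\|\partial_t^jf(t)\|_{H^{q-2j}(\Omega)}.
$$
Let $T\leq1$. The space $X^q$ consists of all $f$ with $\partial_t^jf\in C([0,T];H^{q-2j})$ for $2j\leq q$, and $Y^q$ is defined in the same way with $L^\infty$ in place of $C$. Both are normed by $\sup_t\|f(t)\|_q$. We also set
$$
Y^q_1=\{f\in Y^q:f_t\in Y^q\}\subset X^q.
$$
Products and compositions in these spaces are estimated in Lemma~\ref{lem:calc}, which we often use without comment. Finally, we put
$$
m=k-1,\qquad r=s-4=2m-2>\tfrac d2+2.
$$

\section{Notion of a solution}\label{sec:defin}

We write $\bu=(u,\nabla u,\Delta u)$. Given $g\in H^s(\Omega)$, let $g_0=g$ and
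$$
g_{j+1}=\partial_t^j\big[N(t,x,\bu)\big]\Big|_{t=0},\qquad0\leq j\leq k-1,
$$
where the right hand side is computed by the chain rule, with $\partial_t^lu(0)$ replaced by $g_l$. By Lemma~\ref{lem:calc} and induction, $g\mapsto g_j$ is continuous from $H^s$ to $H^{s-2j}$, and it is bounded on bounded sets. We call $g$ \emph{compatible} if $g_0,\dots,g_{k-1}$ vanish on $\partial\Omega$. For \eqref{nls} and $g\in C_c^\infty(\Omega)$ each $g_j$ has compact support. By continuity, all $g\in H^s_0(\Omega)$ are then compatible.

Let $u$ be a solution. Differentiating the equation repeatedly in time, we see that $u\in Y^s\subset X^{s-1}$, with a norm controlled by $\|u\|_{L^\infty_tH^s_x}$, and that $\partial_t^ju(0)=g_j$ for $j<k$. The function $v=u_t$ vanishes on $\partial\Omega$ and satisfies
\be\label{veq}
v_t=L[u]v+G[u],\qquad L[u]=A\Delta+\sum_{j=1}^dB_j\partial_j+C.
\ee
Here $A$, $B_j$, $C$ are the real $2\times2$ Jacobian matrices of $N$ with respect to $\lambda$, $p_j$, $u$, and $G[u]=\partial N/\partial t$. All of them are evaluated at $(t,x,\bu)$. The condition \eqref{nondeg} means that $\tr A=0$ and $\det A>0$.

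\begin{definition}\label{def:adm}
An operator $L=A\Delta+\sum B_j\partial_j+C$ with coefficients in $Y^r_1$ is admissible if $\tr A=0$ and $\det A>0$ on $[0,T]\times\overline\Omega$, and if there is a real function $\Theta$ with $\Theta,\Theta_t\in L^\infty$ such that
\be\label{gauge}
\partial_j\Theta=\tfrac12\tr(A^{-1}B_j),\qquad j=1,\dots,d.
\ee
\end{definition}

We need to distinguish between two kinds of constants. We write $K_0$ for constants which depend only on upper bounds for $\|\Theta\|_{L^\infty}$ and for the $Y^r$ norms of $A,A^{-1},B_j,C$. Constants $K_1$ may also depend on upper bounds for $\|\Theta_t\|_{L^\infty}$ and for the $Y^r$ norms of $\partial_tA,\partial_tB_j,\partial_tC$.

\begin{lemma}\label{lem:gauge}
Assume the hypotheses of Theorem~\ref{thm:interval} or of Theorem~\ref{thm:local}. For every $u\in Y^{2m}_1$ the operator $L[u]$ is admissible and $G[u]\in Y^r_1$. The constants $K_0$ are controlled by $\|u\|_{Y^{2m}}$. The constants $K_1$ and the norm $\|\partial_tG[u]\|_{Y^r}$ are controlled by $\|u\|_{Y^{2m}}+\|u_t\|_{Y^{2m}}$.
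\end{lemma}
\begin{proof}
Since $\bu,\bu_t\in Y^r$, the claims about the coefficients and about $G[u]$ follow from Lemma~\ref{lem:calc}. If $d=1$, we fix $x_0\in\Omega$ and take
$$
\Theta(t,x)=\frac12\int_{x_0}^x\tr(A^{-1}B_1)(t,y)\,dy.
$$
For \eqref{nls} we have $A=J$, and $A^{-1}B_j$ is the map $\zeta\mapsto-b_j\zeta-c_j\overline\zeta$, whose trace is $-2\re b_j$. Therefore, under \eqref{cond}, we can take $\Theta=-\beta\cdot x-\Phi(u)$. In both cases the bounds for $\Theta$ and $\Theta_t$ follow from Sobolev embedding.
\end{proof}

Note that $u$ is not required to satisfy the equation or the boundary condition in this lemma.

\section{A priori estimates}\label{sec:apriori}

In this section $L$ is an admissible operator, and we consider the problem
\be\label{lin}
v_t=Lv+G,\qquad v|_{\partial\Omega}=0,\qquad v(0)=v_0.
\ee
We write $L_t$ and $L_{tt}$ for the operators obtained by differentiating the coefficients of $L$ in time. We will use the elliptic estimate
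\be\label{ell}
\|w\|_{H^{q+2}}\leq K_0\big(\|Lw\|_{H^q}+\|w\|_{L^2}\big),\qquad w\in\mD,\quad0\leq q\leq r.
\ee
This estimate, together with the corresponding regularity statement, follows by writing $\Delta w=A^{-1}(Lw-\sum B_j\partial_jw-Cw)$ and using interpolation and the regularity theory of the Dirichlet Laplacian.

\subsection{Estimates in $L^2$}
For any real $2\times2$ matrix $M$ we have
\be\label{skew}
JM=\tfrac12(\tr M)J+\text{a symmetric matrix}.
\ee
Hence $JA^{-1}$ is symmetric. Since its determinant is positive, it is definite. We define
$$
S=\pm e^\Theta JA^{-1},
$$
where the constant sign is chosen so that $S$ is positive. Then $K_0^{-1}\leq S\leq K_0$ and $|S_t|\leq K_1$. Let $|w|_t^2=\int_\Omega\la S(t)w,w\ra dx$.

\begin{lemma}\label{lem:energy}
For $w\in\mD$ we have $\big|\int_\Omega\la SLw,w\ra dx\big|\leq K_0\|w\|_{L^2}^2$.
\end{lemma}
\begin{proof}
Since $SA=\pm e^\Theta J$ and $\la J\partial_jw,\partial_jw\ra=0$, an integration by parts gives
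$$
\int\la SA\Delta w,w\ra dx=\mp\sum_j\int e^\Theta\partial_j\Theta\,\la J\partial_jw,w\ra dx.
$$
By \eqref{skew} and \eqref{gauge}, we have $SB_j=\pm e^\Theta\partial_j\Theta\,J+\Sigma_j$, where $\Sigma_j$ is symmetric and $|\nabla\Sigma_j|\leq K_0$. The terms containing $J$ cancel, and we are left with
$$
\int\la SLw,w\ra dx=\int\Big\la\Big(SC-\frac12\sum_j\partial_j\Sigma_j\Big)w,w\Big\ra dx.
$$
There are no boundary terms since $w\in H^1_0$.
\end{proof}

Differentiating $|v(t)|_t^2$, we conclude that every solution $v\in X^2$ of \eqref{lin} satisfies
\be\label{l2}
\|v(t)\|_{L^2}\leq K_0\|v(0)\|_{L^2}+K_1\int_0^t\big(\|v\|_{L^2}+\|G\|_{L^2}\big)dt'.
\ee

To construct solutions we use the following theorem of Kato, see \cite{kato} and \cite[Chapter 5]{pazy}. Suppose that $L$ is a $C^1$ function of $t$ with values in the bounded operators from $\mD$ to $L^2$. Suppose also that $L^2$ has equivalent norms $|\cdot|_t$ with $|w|_t\leq e^{K|t-t'|}|w|_{t'}$, and that each $L(t)$, with domain $\mD$, generates a semigroup satisfying $|e^{\tau L(t)}w|_t\leq e^{K\tau}|w|_t$. Then there is a strongly continuous evolution operator $U(t,t')$ on $L^2$, and for $v_0\in\mD$ and $G\in C^1([0,T];L^2)$ the formula
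\be\label{duh}
v(t)=U(t,0)v_0+\int_0^tU(t,t')G(t')\,dt'
\ee
gives a solution of \eqref{lin} in $X^2$.

These hypotheses hold for admissible operators. Indeed, the coefficients of $L_{tt}$ are bounded because $r-2>\frac d2$. For large $\mu$ the operator $L-\mu:\mD\to L^2$ is injective by Lemma~\ref{lem:energy}. It is also surjective, since $A^{-1}(L-\mu)$ is a compact perturbation of $\Delta:\mD\to L^2$. The bound for the semigroup now follows from Lemma~\ref{lem:energy} and the Lumer--Phillips theorem.

By \eqref{l2} and approximation of $G$, every solution in $X^2$ is given by \eqref{duh}, and $\|U(t,t')\|\leq K_1$. Suppose in addition that $G\in Y^0_1$. Applying \eqref{l2} and \eqref{duh} to the difference quotients of $v$ in time and passing to the limit, we obtain:
\be\label{dq}
\text{$v_t$ satisfies \eqref{l2} and \eqref{duh}, with $v_t(0)$ and $L_tv+G_t$ in place of $v_0$ and $G$.}
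\ee

\subsection{Estimates for higher derivatives}
Let $1\leq n\leq m$, $v_0\in H^{2n}$, and $G\in Y^{2n-2}_1$. As in Section~\ref{sec:defin}, we define the formal derivatives $v_j\in H^{2n-2j}$, $j\leq n$, by $v_{j+1}=\partial_t^j(Lv+G)|_{t=0}$.

\begin{proposition}\label{prop:lin}
If $v_0,\dots,v_{n-1}$ vanish on $\partial\Omega$, then \eqref{lin} has a unique solution $v\in X^{2n}$. It satisfies $\partial_t^jv(0)=v_j$ for $j\leq n$, and
\be\label{high}
\|v(t)\|_{2n}\leq K_0\|v(0)\|_{2n}+K_1\int_0^t\big(\|v\|_{2n}+\|G_t\|_{2n-2}\big)dt'.
\ee
\end{proposition}
\begin{proof}
Uniqueness follows from \eqref{l2}, and the values of $\partial_t^jv(0)$ follow from the equation. We first note that \eqref{ell} reduces the proof of \eqref{high} to bounding $\|v_t(t)\|_{2n-2}$. Indeed,
$$
\|v(t)\|_{H^{2n}}\leq K_0\big(\|v_t(t)\|_{H^{2n-2}}+\|G(t)\|_{H^{2n-2}}+\|v(t)\|_{L^2}\big).
$$
The last two terms are bounded by their initial values and the integrals of their time derivatives. Moreover, $\|G(0)\|_{H^{2n-2}}\leq K_0\|v(0)\|_{2n}$ by the equation.

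For $n=1$ the required bound is given by \eqref{dq}. Kato's theorem gives existence when $G\in C^1([0,T];L^2)$. The general case follows from \eqref{high} by approximating $G$ in $W^{1,1}([0,T];L^2)$.

Assume that the proposition holds for some $n<m$, and consider data as in the statement for $n+1$. Let
$$
\mathcal A=\big\{w\in X^{2n}:\partial_t^jw(0)=v_{j+1}\text{ for }0\leq j\leq n\big\}.
$$
This set is closed, and it is nonempty by Lemma~\ref{lem:calc}. For $w\in\mathcal A$ put
$$
v=v_0+\int_0^tw\,dt',\qquad H=L_tv+G_t.
$$
The coefficients of $L_t$ and $L_{tt}$ belong to $Y^{r-2}$, and $2n-2\leq r-2$. Hence $H\in Y^{2n-2}_1$, and
\be\label{Ht}
\|H_t\|_{2n-2}\leq K_1\big(\|v\|_{2n}+\|w\|_{2n}\big)+\|G_t\|_{2n}.
\ee
Consider the Dirichlet problem $\widetilde w_t=L\widetilde w+H$, $\widetilde w(0)=v_1$. Its formal derivatives are $v_1,\dots,v_{n+1}$, because $Lv_t+L_tv+G_t=\partial_t(Lv+G)$. By the induction hypothesis it has a solution $\widetilde w\in\mathcal A$. For two elements $w,w'\in\mathcal A$, the estimates \eqref{high} and \eqref{Ht} and Gronwall's inequality give
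$$
\|(\widetilde w-\widetilde w')(t)\|_{2n}\leq K_1\int_0^t\sup_{t''\leq t'}\|(w-w')(t'')\|_{2n}\,dt'.
$$
Therefore an iterate of the map $w\mapsto\widetilde w$ is a contraction, and the map has a fixed point $w$.

For the corresponding $v$, the function $v_t-Lv-G$ is constant in time and vanishes at $t=0$. Thus $v$ solves \eqref{lin}. Since $Lv=w-G\in C([0,T];H^{2n})$, we have $v\in C([0,T];H^{2n+2})$ by \eqref{ell}, and so $v\in X^{2n+2}$. Finally, \eqref{high} applied to $w$, together with \eqref{Ht}, gives the required bound for $\|v_t(t)\|_{2n}$.
\end{proof}

\section{Local theory: The proof of Theorem~\ref{thm:interval} and Theorem~\ref{thm:local}}\label{sec:local}

Let $g$ be compatible, and let $M\geq1+\sum_{j\leq k}\|g_j\|_{H^{s-2j}}$. We look for $v=u_t$ in the set
$$
\mathcal B=\big\{v\in Y^{2m}:\|v\|_{Y^{2m}}\leq R,\ \partial_t^jv(0)=g_{j+1}\text{ for }0\leq j<m\big\}.
$$
By Lemma~\ref{lem:calc}, this set is nonempty if $R$ is a large multiple of $M$. By the same lemma and weak compactness, it is complete in the norm of $X^2$.

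For $v\in\mathcal B$ let $u=g+\int_0^tv\,dt'$. Then $u\in Y^{2m}_1$ and $\|u\|_{Y^{2m}}\leq M+TR$. We assume that $TR\leq1$. By Lemma~\ref{lem:gauge}, the operator $L[u]$ is admissible, and the constants $K_0$ depend on $M$ but not on $R$. We define $\widetilde v$ by
\be\label{iter}
\widetilde v_t=L[u]\widetilde v+G[u],\qquad\widetilde v|_{\partial\Omega}=0,\qquad\widetilde v(0)=g_1.
\ee
Since $\partial_t[N(t,x,\bu)]=L[u]u_t+G[u]$, the formal derivatives of \eqref{iter} are $g_1,\dots,g_k$. Hence Proposition~\ref{prop:lin} applies with $n=m$. It gives $\widetilde v\in X^{2m}$ and
$$
\|\widetilde v\|_{X^{2m}}\leq(K_0M+K_1T)e^{K_1T},
$$
where $K_1=K_1(M,R)$. We fix $R=R(M)\geq2K_0M$ and then take $T$ small. Then $\widetilde v\in\mathcal B$.

Given $v,v'\in\mathcal B$, the difference $\delta=\widetilde v-\widetilde v'$ satisfies
$$
\delta_t=L[u]\delta+H,\qquad H=(L[u]-L[u'])\widetilde v'+G[u]-G[u'].
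$$
The functions $\widetilde v'$ and $\widetilde v'_t$ are bounded in $H^r\subset W^{2,\infty}$, and $\bu,\bu',\bu_t,\bu'_t$ are bounded in $L^\infty$. Therefore
$$
\|H_t\|_{L^2}\les\|u-u'\|_{H^2}+\|v-v'\|_{H^2}.
$$
By \eqref{high} with $n=1$, we obtain
\be\label{diff}
\|\delta(t)\|_2\les\|\delta(0)\|_2+\int_0^t\big(\|u-u'\|_{H^2}+\|v-v'\|_{H^2}\big)dt',
\ee
with a constant depending on $M$ and $R$. Here $\|\delta(0)\|_2=0$, so that $\|\delta\|_{X^2}\les T\|v-v'\|_{X^2}$. For $T=T(M)$ small, the map $v\mapsto\widetilde v$ is thus a contraction.

Its fixed point $v$ lies in $X^{2m}$ and vanishes on $\partial\Omega$. The function $u_t-N(t,x,\bu)$ has zero time derivative and vanishes at $t=0$. Hence $u$ satisfies \eqref{gen}.

So far we only know that $u\in C([0,T];H^{s-2})$. Differentiating the identity $N(t,x,\bu)=v$ in $x_l$ gives
\be\label{boot}
\partial_l\Delta u=A^{-1}\Big(\partial_lv-\frac{\partial N}{\partial x_l}-\sum_jB_j\partial_j\partial_lu-C\partial_lu\Big).
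\ee
If $u\in C([0,T];H^q)$ with $q=s-2$ or $q=s-1$, then the right hand side is in $C([0,T];H^{q-2})$. Since $u$ vanishes on $\partial\Omega$, it follows that $u\in C([0,T];H^{q+1})$. Using this twice we obtain $u\in X^s$, which is part i) of Definition~\ref{def:lwp}.

\subsection{Uniqueness of solutions}
Let $u'$ be another solution with the same data. By Section~\ref{sec:defin}, the function $v'=u'_t$ belongs to $Y^{2m}\subset X^2$ and solves \eqref{veq} with $u'$ in place of $u$. The proof of \eqref{diff} applies to $\delta=v-v'$, and $\|\delta(0)\|_2=0$. Gronwall's inequality gives $v=v'$, and hence $u=u'$.

\subsection{Continuous dependence}
Let $g^n\to g$ in $H^s$, where all the data are compatible and satisfy the same bound $M$. Let $u^n$ be the corresponding solutions, and put
$$
v^n=u^n_t,\qquad L^n=L[u^n],\qquad L=L[u],\qquad\delta^n=v^n-v,\qquad\mu_n(t)=\|\delta^n(t)\|_{2m}.
$$
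Below, $o(1)$ denotes quantities which tend to zero uniformly in $t$. By \eqref{diff} and Gronwall's inequality, $\delta^n\to0$ in $X^2$. By Lemma~\ref{lem:calc}, we have $\delta^n\to0$ in $X^{2m-1}$ as well. In particular,
\be\label{un}
\|(u^n-u)(t)\|_{2m}\leq\int_0^t\mu_n\,dt'+o(1).
\ee

We have $\delta^n_t=L^n\delta^n+H^n$, where $\|H^n\|_r\les\|u^n-u\|_{2m}$. For $j<m$,
$$
L^n\partial_t^j\delta^n=\partial_t^{j+1}\delta^n-\partial_t^jH^n-[\partial_t^j,L^n]\delta^n.
$$
In each term of the commutator at least one time derivative falls on a coefficient, so its $H^{r-2j}$ norm is $\les\|\delta^n\|_{2m-2}=o(1)$. Applying \eqref{ell} for $j=m-1,\dots,0$, we find that
\be\label{mun}
\mu_n(t)\les\|\partial_t^m\delta^n(t)\|_{L^2}+\int_0^t\mu_n\,dt'+o(1).
\ee

It remains to estimate the top time derivative. We apply \eqref{dq} to $\partial_t^{m-1}v\in X^2$. This gives
$$
\partial_t^mv(t)=U(t,0)g_k+\int_0^tU(t,t')P(t')\,dt',\qquad P=\partial_t^mG[u]+[\partial_t^m,L]v,
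$$
and there is a similar formula for $\partial_t^mv^n$ in terms of $U^n$, $g^n_k$, and $P^n$. Each term of $P$ involves a total of $m-1$ time derivatives of factors which belong to $X^r$, namely $\bu$, $\bu_t$, and smooth functions of them. Hence
$$
\|P^n-P\|_{L^2}\les\|u^n-u\|_{2m}+\mu_n.
$$
For $f\in\mD$ we have
$$
U^n(t,t')f-U(t,t')f=\int_{t'}^tU^n(t,t'')(L^n-L)U(t'',t')f\,dt''.
$$
This tends to zero in $L^2$, uniformly in $t$ and $t'$, because the coefficients of $L^n$ converge uniformly and $U(t'',t')f$ is bounded in $H^2$ by \eqref{high}. Since the operators $U^n$ are uniformly bounded, the same convergence holds for all $f\in L^2$. Subtracting the two formulas, and using \eqref{un} and dominated convergence, we obtain
$$
\|\partial_t^m\delta^n(t)\|_{L^2}\les\int_0^t\mu_n\,dt'+o(1).
$$
Together with \eqref{mun} and Gronwall's inequality, this shows that $v^n\to v$ in $X^{2m}$. Then $u^n\to u$ in $C([0,T];H^{s-2})$, and two applications of \eqref{boot} give $u^n\to u$ in $X^s$. This completes the proof of both theorems.

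\section{Nonexistence: The proof of Theorem~\ref{thm:ill}}\label{sec:ill}

By a \emph{periodic orbit} in $\Omega$ we mean a closed polygon $\Gamma$ whose vertices lie on $\partial\Omega$, whose open sides lie in $\Omega$, and which meets $\partial\Omega$ transversally and obeys the law of reflection at each vertex. We parametrize it periodically by $x(\tau)$, where $x'(\tau)=2\xi(\tau)$, $|\xi(\tau)|=1$, and $x(0)\in\Omega$. For $g\in H^s_0(\Omega)$ we define
$$
I_\Gamma(g)=\oint_\Gamma\re b(g,\nabla g)\cdot dx.
$$
This is a continuous function of $g$. The main step of the proof is the following proposition, in which convexity plays no role.

\begin{proposition}\label{prop:ill}
Let $\Gamma$ be a periodic orbit in $\Omega$. The set of $g\in H^s_0(\Omega)$ for which $I_\Gamma(g)\neq0$ and \eqref{nls} has a solution on some interval $[0,T]$ is meager.
\end{proposition}

\subsection{Reflected Gaussian beams}
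We need approximate solutions of the free equation, in the rescaled time $\tau=t/h$, which follow $\Gamma$. The construction is a simple case of the one in \cite{ral}, and we include the details. Let
$$
\omega_h(x)=(\pi h)^{-d/4}\exp\Big(\frac ih\xi(0)\cdot(x-x(0))-\frac{|x-x(0)|^2}{2h}\Big).
$$

\begin{lemma}\label{lem:beam}
Let $\tau_0$ be a positive multiple of the period of $\Gamma$. There are functions $z_h\in C^\infty([0,\tau_0]\times\overline\Omega)$, vanishing on $\partial\Omega$, with the following properties as $h\to0$. All norms are in $L^2(\Omega)$.\\
i) $\|z_h(0)-\omega_h\|\to0$ and $\int_0^{\tau_0}\|\partial_\tau z_h-ih\Delta z_h\|\,d\tau\to0$.\\
ii) $\|z_h\|+\|h\nabla z_h\|+\|h^2\Delta z_h\|$ is bounded uniformly in $\tau$ and $h$.\\
iii) If $x(\tau)$ is not a vertex, then $\|z_h(\tau)\|\to1$ and, at time $\tau$,
$$
\big\||x-x(\tau)|z_h\big\|+\|h\nabla z_h-i\xi(\tau)z_h\|+\|h^2\Delta z_h+z_h\|\to0.
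$$
\end{lemma}
\begin{proof}
Consider a straight line $X(\tau)=X(0)+2\tau\xi$ with $|\xi|=1$. Let $y=x-X(\tau)$, $\theta\in\R$, and
\be\label{gauss}
Z=h^{-d/4}a(\tau)e^{i\psi/h},\qquad\psi=\theta-\tau+\xi\cdot x+\tfrac12M(\tau)y\cdot y,
\ee
where $M$ is a complex symmetric matrix. Then $\partial_\tau Z=ih\Delta Z$, provided that $M'=-2M^2$ and $a'=-(\tr M)a$. The first equation says that $M^{-1}-2\tau I$ is constant. Hence, if $\im M$ is positive definite at one time, then $M$ exists and $\im M$ is positive definite at all times.

We attach such a function $Z_j$ to each side traversed during $[0,\tau_0]$, starting with $Z_0(0)=\omega_h$. Suppose that the incoming function $Z^-$ at a vertex $x_*=x(\tau_*)$ has been chosen. We define the outgoing function $Z^+$ as follows. Let $\nu$ be the unit normal at $x_*$, and write the points of $\partial\Omega$ near $x_*$ as
$$
x=x_*+x'+\kappa(x')\nu+O(|x'|^3),\qquad x'\perp\nu,
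$$
where $\kappa$ is a quadratic form. Put $\sigma=\tau-\tau_*$ and $\varrho=|\sigma|+|x'|$. On the boundary we have
\begin{multline*}
\psi^\pm=\psi^\pm(\tau_*,x_*)-\sigma+\xi^\pm\cdot x'+(\xi^\pm\cdot\nu)\kappa(x')\\
+\tfrac12M^\pm(\tau_*)(x'-2\sigma\xi^\pm)\cdot(x'-2\sigma\xi^\pm)+O(\varrho^3).
\end{multline*}
We choose $\theta^+$ so that the constant terms agree. The linear terms agree by the law of reflection. By transversality, both maps $(\sigma,x')\mapsto x'-2\sigma\xi^\pm$ are isomorphisms onto $\R^d$. Therefore there is a unique $M^+(\tau_*)$ for which the quadratic terms agree, and its imaginary part is positive definite. Finally, we take $a^+(\tau_*)=-a^-(\tau_*)$.

Near $(\tau_*,x_*)$ on the boundary we now have $\psi^+-\psi^-=O(\varrho^3)$ and $\im\psi^\pm\gtrsim\varrho^2$. Applying $(h\partial_{\tau,x'})^\alpha$ to $Z^\pm$ replaces $a^\pm$ by $a^\pm(i\partial\psi^\pm)^\alpha+O(h)$, and the sum of these two amplitudes is $O(\varrho+h)$. Thus, for $|\alpha|\leq2$ and some $c>0$,
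\be\label{match}
\big|(h\partial_{\tau,x'})^\alpha(Z^++Z^-)\big|\les h^{-d/4}\Big(h+\varrho+\frac{\varrho^3}h\Big)e^{-2c\varrho^2/h}\les h^{\frac12-\frac d4}e^{-c\varrho^2/h}.
\ee

Let $\eta_j(\tau)$ be a cutoff which equals $1$ near the time interval of the $j$th side. We take its support so small that, on the rest of the support, the line $X_j(\tau)$ lies outside $\overline\Omega$. This is possible by transversality. Then $Z=\sum_j\eta_jZ_j$ solves $\partial_\tau Z=ih\Delta Z$ in $\Omega$ up to an exponentially small error. Its trace $f$ on $[0,\tau_0]\times\partial\Omega$ satisfies \eqref{match} near each point $(\tau_*,x_*)$. Away from these points, $f$ and its derivatives are exponentially small.

Let $\rho(x)$ be the distance to $\partial\Omega$, and let $\Pi(x)$ be the nearest boundary point. Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and define for small $h$
$$
\ell_h=\chi(\rho(x)/h)f(\tau,\Pi(x)),\qquad z_h=Z-\ell_h.
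$$
Then $z_h$ vanishes on $\partial\Omega$. The function $\ell_h$ is supported in a layer of thickness $O(h)$, so \eqref{match} gives
$$
\|(h\partial_{\tau,x})^\alpha\ell_h(\tau)\|\les h^{\frac34}\sum_{\tau_*}e^{-c(\tau-\tau_*)^2/h}+e^{-c/h},\qquad|\alpha|\leq2,
$$
after decreasing $c$ if necessary. Its contribution to the integral in i) is therefore $O(h^{-1}h^{\frac34}h^{\frac12})=O(h^{\frac14})$. This proves i).

For the function \eqref{gauss} we have $h\nabla Z=i(\xi+My)Z$ and $\||y|^lZ\|\les h^{l/2}$, which gives ii). If $x(\tau)$ is not a vertex, then $z_h(\tau)$ agrees with a single $Z_j(\tau)$ up to exponentially small terms, and the second claim in iii) follows. The first claim follows from i) and the boundary condition, since they imply that $\|z_h(\tau)\|-\|z_h(0)\|\to0$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:ill}}
For a positive integer $R$, let $\mathcal K_R$ be the set of $g\in H^s_0(\Omega)$ for which there is a solution on $[0,1/R]$ with $\|u\|_{L^\infty_tH^s_x}\leq R$. Such solutions are bounded in $Y^s$, and hence they are precompact in $C([0,1/R];H^{s-1})$. It follows that $\mathcal K_R$ is closed. It therefore suffices to prove that $\mathcal K_R$ has no interior point at which $I_\Gamma\neq0$.

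Suppose that there is such a point. By density, there is one of the form $\varphi\in C_c^\infty(\Omega)$. Reversing the orientation of $\Gamma$ if necessary, we may assume that $I_\Gamma(\varphi)>0$. Let $\phi\in C_c^\infty(\Omega)$ be equal to $1$ near $x(0)$, and put
$$
g^h=\varphi+\epsilon h^s\phi\,\omega_h.
$$
The functions $h^s\phi\,\omega_h$ are bounded in $H^s$ and tend to zero in $H^{s-1}$. We fix $\epsilon>0$ so that $g^h\in\mathcal K_R$ for all small $h$. Let $u=u^h$ be a corresponding solution, and let $w=\partial_t^ku$. Then $\|w\|_{L^\infty_tL^2_x}\leq C_R$.

We first derive the equation for $w$. By the chain rule,
$$
\partial_t^k\big[F(u,\nabla u)\big]=b\cdot\nabla w+c\cdot\nabla\overline w+P,\qquad\|P\|_{L^\infty_tL^2_x}\les1,
$$
where $b$ and $c$ are evaluated at $(u,\nabla u)$. Indeed, $P$ consists of terms with $k-2$ time derivatives distributed over factors in $Y^{s-3}$, and of $k-1$ time derivatives of a function in $Y^{s-2}$. For $\zeta\in\mD$, Green's formula gives
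$$
\int w\,\zeta\,dx=i\int\partial_t^{k-1}u\,\Delta\zeta\,dx-i\int\partial_t^{k-1}\big[F(u,\nabla u)\big]\zeta\,dx.
$$
Since $u\in X^{s-1}$, this shows that $w$ is weakly continuous in $L^2$ and that $w(0)=g^h_k$. Differentiating in time, we obtain
\be\label{weak}
\frac d{dt}\int w\,\zeta\,dx=i\int\big(w\Delta\zeta+w\dv(b\zeta)+\overline w\dv(c\zeta)-P\zeta\big)dx.
\ee

Let $\tau_0$ be $n$ times the period of $\Gamma$, and let $z_h$ be as in Lemma~\ref{lem:beam}. For $\tau\in[0,\tau_0]$ and small $h$ we define the bounded functions
$$
\alpha_h(\tau)=\int w(h\tau)\overline{z_h(\tau)}\,dx,\qquad\gamma_h(\tau)=\int w(h\tau)z_h(\tau)\,dx.
$$
The coefficients $b$ and $c$ are Lipschitz in $(t,x)$, uniformly in $h$. On $[0,h\tau_0]\times\Omega$ they converge uniformly to $b(\varphi,\nabla\varphi)$ and $c(\varphi,\nabla\varphi)$. Set
$$
b_0(\tau)=b(\varphi,\nabla\varphi)(x(\tau))\cdot\xi(\tau),\qquad c_0(\tau)=c(\varphi,\nabla\varphi)(x(\tau))\cdot\xi(\tau).
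$$
We now use \eqref{weak}, Lemma~\ref{lem:beam}, and dominated convergence in $\tau$. In the derivative of $\alpha_h$ the terms containing $\Delta z_h$ cancel, and $ih\nabla\overline{z_h}$ can be replaced by $\xi\overline{z_h}$. In the derivative of $\gamma_h$ these terms add up to $2ih\int w\Delta z_h\,dx$. We obtain
\begin{align}
\alpha_h'&=b_0\alpha_h+c_0\overline{\gamma_h}+o(1),\label{alpha}\\
h\gamma_h'&=-2i\gamma_h+o(1),\label{gamma}
\end{align}
where the errors tend to zero in $L^1([0,\tau_0])$. By \eqref{gamma}, $\gamma_h\to0$ in the sense of distributions. Since $\gamma_h$ is bounded, it also tends to zero weak-$*$ in $L^\infty$. Solving \eqref{alpha} with an integrating factor, we conclude that
$$
\alpha_h(0)-\exp\Big(-\int_0^{\tau_0}b_0\,d\tau\Big)\alpha_h(\tau_0)\to0.
$$
Since $\re\int_0^{\tau_0}b_0\,d\tau=\frac n2I_\Gamma(\varphi)$ and $\|z_h(\tau_0)\|_{L^2}\to1$, this implies that
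\be\label{upper}
\limsup_{h\to0}|\alpha_h(0)|\leq C_R\,e^{-nI_\Gamma(\varphi)/2}.
\ee

On the other hand, the definition of the formal derivatives gives
$$
g_k=(i\Delta)^kg-i\sum_{j<k}(i\Delta)^{k-1-j}F_j,\qquad F_j=\partial_t^j\big[F(u,\nabla u)\big]\Big|_{t=0}.
$$
By Lemma~\ref{lem:calc} and induction on $j<k$, the functions $g_j\in H^{s-1-2j}$ and $F_j\in H^{s-2-2j}$ depend continuously on $g\in H^{s-1}$. Since $g^h\to\varphi$ in $H^{s-1}$, it follows that
$$
g^h_k=\varphi_k+\epsilon(ih^2\Delta)^k(\phi\,\omega_h)+o(1)=\varphi_k+\epsilon(-i)^k\omega_h+o(1)\quad\text{in }L^2.
$$
As $\omega_h\to0$ weakly and $\|\omega_h\|_{L^2}\to1$, we find that $|\alpha_h(0)|\to\epsilon$. Neither $\epsilon$ nor $C_R$ depends on $n$, so this contradicts \eqref{upper} for large $n$. \qed

\subsection{The condition on the nonlinearity}
It remains to find an orbit for which $I_\Gamma$ is not identically zero. Let $\beta=\re b(0,0)$, and for $e\in\R^d$ put
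$$
\Lambda_e(u,p)=\big(\re b(u,p)-\beta\big)\cdot e.
$$
For each smooth $\Phi:\C\to\R$ with $\Phi(0)=0$ we define the linear subspace
$$
V_\Phi=\big\{e\in\R^d:\Lambda_e(u,p)=D\Phi(u)(e\cdot p)\text{ for all }u,p\big\},
$$
and we let $\mE$ be the union of all these subspaces. The condition \eqref{cond} says that $V_\Phi=\R^d$ for some $\Phi$.

\begin{lemma}\label{lem:sub}
If \eqref{cond} fails, then $\mE$ is a union of at most $d$ proper subspaces.
\end{lemma}
\begin{proof}
It suffices to show that nonzero vectors $e_l\in V_{\Phi_l}$, with distinct $\Phi_l$, are linearly independent. If they are not, we pass to a minimal dependent family and rescale it, so that $e_1+\dots+e_n=0$ and $e_1,\dots,e_{n-1}$ are independent. Since $\Lambda_e$ is linear in $e$, we have
$$
\sum_{l=1}^nD\Phi_l(u)(e_l\cdot p)=0\qquad\text{for all }u,p.
$$
Given $\zeta\in\C$, choose $p$ with $e_1\cdot p=\zeta$ and $e_l\cdot p=0$ for $1<l<n$. Then $e_n\cdot p=-\zeta$, and so $D\Phi_1=D\Phi_n$. This contradicts $\Phi_1\neq\Phi_n$.
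\end{proof}

\begin{lemma}\label{lem:null}
Let $\Gamma$ be a periodic orbit which is a nondegenerate triangle. If $I_\Gamma$ vanishes on $C_c^\infty(\Omega)$, then the direction of each side of $\Gamma$ belongs to $\mE$.
\end{lemma}
\begin{proof}
Let $x_1$ be an interior point of a side with unit direction $e$. Consider the functions
$$
\varphi(x_1+\sigma e+y)=\chi(y)\big(a(\sigma)+y\cdot a^\perp(\sigma)\big),\qquad y\perp e.
$$
Here $\chi=1$ near $0$, and $a$ and $a^\perp$ are arbitrary smooth functions with values in $\C$ and in the complexification of $e^\perp$, respectively. All three are supported so close to $0$ that the support of $\varphi$ lies in $\Omega$ and misses the other two sides. Since $\oint_\Gamma\beta\cdot dx=0$, the hypothesis gives
$$
\int\Lambda_e(a,a'e+a^\perp)\,d\sigma=0.
$$
The values of $a,a',a'',a^\perp$ at $\sigma=0$ can be prescribed freely. Varying $a^\perp$, we see that $\Lambda_e$ does not depend on the component of $p$ orthogonal to $e$. Thus $\Lambda_e(u,p)=\Lambda(u,e\cdot p)$ for a smooth function $\Lambda=\Lambda(u,q)$ on $\R^2\times\R^2$.

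Varying $a$, we see that the Euler--Lagrange equation
$$
\nabla_u\Lambda(a,a')-\frac d{d\sigma}\nabla_q\Lambda(a,a')=0
$$
holds identically. The coefficient of $a''$ must vanish, so $\Lambda(u,q)=\Lambda_0(u)+\la\Lambda_1(u),q\ra$. The remaining terms show that $\Lambda_0$ is constant and that $\Lambda_1$ is curl free. Since $\Lambda(0,0)=0$, we have $\Lambda_0=0$ and $\Lambda_1=\nabla\Phi$ for some $\Phi$ with $\Phi(0)=0$. Hence $e\in V_\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ill}]
By Lemma~\ref{lem:tri}, $\Omega$ has a periodic orbit $\Gamma$ which is a nondegenerate triangle. Let $e_1,e_2,e_3$ be the directions of its sides, and let
$$
\mathcal R=\{Q\in SO(d):Qe_1,Qe_2,Qe_3\in\mE\}.
$$
By Lemma~\ref{lem:sub}, this is a closed set of measure zero. For $Q\notin\mathcal R$, Lemma~\ref{lem:null} shows that the open set
$$
\mathcal O=\{g\in H^s_0(Q\Omega):I_{Q\Gamma}(g)\neq0\}
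$$
is nonempty. Proposition~\ref{prop:ill} then gives generic nonexistence in $Q\Omega$. If $F$ is real analytic, then $I_{Q\Gamma}$ is real analytic on every line in $H^s_0(Q\Omega)$. By considering lines through a point of $\mathcal O$, we see that $\mathcal O$ is dense.

If $d=2$, then $\mE$ is contained in the union of two lines, while no two of $e_1,e_2,e_3$ are parallel. Hence $\mathcal R$ is empty. If $\Omega$ is a ball, then $Q\Omega$ is a translate of $\Omega$, and the equation is translation invariant. Finally, in case iii) we have $b(u,Qp)=Qb(u,p)$, so $\mE$ is invariant under rotations. Lemma~\ref{lem:sub} then forces $\mE=\{0\}$, and $\mathcal R$ is again empty.
\end{proof}

\section{Appendix}

Both lemmas in this section are standard, and we include short proofs for the convenience of the reader. The second one goes back to Birkhoff \cite{bir}.

\begin{lemma}\label{lem:calc}
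Let $\sigma>\frac d2$ and $0\leq q\leq\sigma$ be integers.\\
i) We have $\|(ff')(t)\|_q\les\|f(t)\|_\sigma\|f'(t)\|_q$.\\
ii) If $\Psi$ is smooth, then $f\mapsto\Psi(t,x,f)$ maps $X^\sigma$ and $Y^\sigma$ into themselves and is bounded on bounded sets. On such sets,
$$
\|\Psi(t,x,f)-\Psi(t,x,f')\|_q\les\|f-f'\|_q.
$$
iii) For any $n\geq0$ and $f_j\in H^{n-2j}$, $2j\leq n$, there is $f\in X^n$ with $\partial_t^jf(0)=f_j$ and $\|f\|_{X^n}\les\sum_j\|f_j\|_{H^{n-2j}}$. It can be chosen to depend linearly on the $f_j$.\\
iv) For $n\geq1$ we have $Y^{2n}\subset X^{2n-1}$. A bounded sequence in $Y^{2n}$ which converges in $L^\infty_tL^2_x$ also converges in $X^{2n-1}$.
\end{lemma}
\begin{proof}
Multiplication maps $H^{s_1}\times H^{s_2}$ to $H^{s_3}$ if $0\leq s_3\leq\min(s_1,s_2)$ and $s_1+s_2-s_3>\frac d2$. Together with the Leibniz rule this gives i).

For ii), count each time derivative as two space derivatives. A derivative of $\Psi(t,x,f)$ of order at most $\sigma$ is a sum of bounded functions times products of derivatives of $f$, of total order at most $\sigma$. These products lie in $L^2$ by repeated use of the same multiplication rule. The difference estimate follows from i) and the fundamental theorem of calculus.

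For iii), extend each $f_j$ to $\R^d$ and define the spatial Fourier transform of $f$ by
$$
\widehat f(t,\xi)=\chi\big(t(1+|\xi|^2)\big)\sum_j\frac{t^j}{j!}\widehat{f_j}(\xi),
$$
where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$.

For iv), let $j<n$. Then $\partial_t^jf$ is Lipschitz with values in $L^2$ and bounded in $H^{2n-2j}$. Moreover, for every $\epsilon>0$,
$$
\|\partial_t^jf\|_{L^\infty_tL^2_x}\leq\epsilon\|\partial_t^nf\|_{L^\infty_tL^2_x}+C_{\epsilon,T}\|f\|_{L^\infty_tL^2_x}.
$$
Both claims follow by interpolation in $x$.
\end{proof}

\begin{lemma}\label{lem:tri}
Every smooth bounded convex domain in $\R^d$, $d\geq2$, has a periodic orbit which is a nondegenerate triangle.
\end{lemma}
\begin{proof}
Choose $x_1,x_2,x_3\in\overline\Omega$ so that the perimeter of the triangle is maximal. These points are not collinear, since otherwise we could increase the perimeter by moving the middle one off the line. Let $e$ and $e'$ be the unit vectors in the directions of $x_1-x_2$ and $x_1-x_3$. The gradient of the perimeter with respect to $x_1$ is $e+e'\neq0$. By maximality, $x_1\in\partial\Omega$ and $e+e'$ is a positive multiple of the outer normal $\nu$ at $x_1$. Therefore
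$$
e\cdot\nu=e'\cdot\nu>0,\qquad-e'=e-2(e\cdot\nu)\nu.
$$
These are the transversality condition and the law of reflection at $x_1$. The same argument applies at the other vertices. Each side enters $\Omega$ transversally, so by convexity the open sides lie in $\Omega$.
\end{proof}

\end{document}
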